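\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\V{\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\keywords{Fixed point property, nonexpansive mappings, direct sums, renormings, copies of $c_0$, three-space problem.}

\begin{document}

\title[Fixed point property and copies of $c_0$]{Fixed point property and copies of $c_0$: direct sums and renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a necessary condition for the fixed point property (FPP) that applies to every Banach space containing $c_0$. If a series is weakly unconditionally Cauchy but not unconditionally convergent, then adding a small vector to its tails must leave their limiting size exactly unchanged. It follows that $X\oplus_p\R$ fails the FPP whenever $X$ contains $c_0$ and $1\le p<\infty$, whatever the norm of $X$. Together with Barroso's recent renorming of $c_0$, this shows that the FPP is not preserved by direct sums, even when one summand is a line. It also follows that almost every equivalent norm on a space containing $c_0$ fails the FPP. Finally, we construct a Banach space $X\supset c_0$ such that $X/c_0$ is a Hilbert space and no equivalent norm on $X$ has the FPP. This space contains neither $\ell_1$ nor $c_0(\Gamma)$ for uncountable $\Gamma$, and it shows that admitting a norm with the FPP is not a three-space property.
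\end{abstract}

\maketitle

\section{Introduction}

A mapping $T$ defined on a subset of a Banach space $X$ is nonexpansive if $\V Tx-Ty\V\le\V x-y\V$ for all $x,y$ in its domain, and contractive if the inequality is strict for $x\ne y$. The space has the fixed point property (FPP) if every nonexpansive self-mapping of a nonempty closed bounded convex subset has a fixed point. Asking this only for weakly compact convex sets gives the weak fixed point property ($w$-FPP). Hilbert spaces have the FPP \cite{Br}, and a recent preprint \cite{OAI} proves that all reflexive spaces do. What remains to be understood is the FPP in nonreflexive spaces.

The first nonreflexive space with the FPP was P.~K.~Lin's renorming of $\ell_1$ \cite{Lin}. Dom\'{\i}nguez Benavides and Jap\'on \cite{DJ} found that certain nonreflexive Nakano spaces have it with their usual norm, and with Lin they went on to determine all variable Lebesgue spaces with the FPP \cite{DJL}. The proof in \cite{DJ} relies on the near-infinity concentrated norms of \cite{nic}. One of their defining features is that a small multiple of a fixed vector has little effect on the norm of vectors supported far away. Very recently Barroso \cite{Ba} constructed an equivalent norm on $c_0$ with the FPP.

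\medskip

These examples lead to two structural questions. The first is whether the FPP passes to direct sums. This permanence problem has a long history, and the results we know are positive: see \cite{PW,Wi} for the $w$-FPP and \cite{DLinT} for sums of renormings of $\ell_1$. The second is what can prevent a space from having the FPP under every equivalent norm. The obstructions we know from the literature are copies of $\ell_1(\Gamma)$ or $c_0(\Gamma)$ with $\Gamma$ uncountable, which includes the case of $\ell_\infty$ \cite{DLT96,handbook}. We answer the first question in the negative and find a new obstruction for the second. Both results come from one theorem, which shows that in the presence of $c_0$ an extreme form of the feature just described is necessary for the FPP.

\medskip

The paper is arranged as follows.

\medskip

Section 2 associates a convex function with each weakly unconditionally Cauchy series $\sum x_i$ that is not unconditionally convergent, namely
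$$
\Phi(y)=\lim_{m\to\infty}\ \sup\Big\{\Big\V y+\sum_{i=m}^n t_ix_i\Big\V:\ n\ge m,\ |t_i|\le 1\Big\}.
$$
We show there that $\Phi$ is realized by a single sequence of blocks.

\medskip

Section 3 contains the main theorem: {\it if $X$ has the FPP, then every such function $\Phi$ is constant on a neighbourhood of the origin}. Earlier criteria for the failure of the FPP in spaces containing $c_0$ use asymptotically isometric copies of $c_0$ or related conditions on a whole basic sequence \cite{ACM,handbook}. Here it is enough that $\Phi$ increases in one direction, however slowly. As a consequence, {\it a space containing $c_0$ fails the FPP if it is uniformly convex in a single direction or has the Opial property}, and {\it the equivalent norms with the FPP on such a space form a meager set}.

\medskip

Section 4 deals with direct sums. We prove that {\it $X\oplus_p\R$ fails the FPP for every $X$ containing $c_0$ and every $1\le p<\infty$}. With the norm of \cite{Ba}, this gives {\it a Banach space with the FPP that loses it when one dimension is added}. For the $w$-FPP no such example exists, by a theorem of Wi\'snicki \cite{Wi}.

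\medskip

Section 5 turns to isomorphic consequences. We show that {\it if $X$ can be renormed to have the FPP, then every copy of $c_0$ in $X$ contains a complemented one}. We then construct {\it an extension of $c_0$ by a Hilbert space on which no equivalent norm has the FPP}. Some open questions close the paper.

\medskip

The preprint \cite{Ba} is used only in Corollaries \ref{sumcor} and \ref{threespace}. All other results are independent of it.

\section{Preliminaries and tail functions of series in Banach spaces}

All Banach spaces are real, and $c_{00}$ denotes the finitely supported scalar sequences with the norm $\V\cdot\V_\infty$. The basic facts on series used below can be found in \cite[Section 2.4]{AK}.

\begin{definition}
A series $\sum x_i$ in a Banach space $X$ is a {\it $c_0$-series} if $\sum_i|f(x_i)|<\infty$ for every $f\in X^*$ and the series is not unconditionally convergent. A {\it block} is a vector $\sum_{i\in F}t_ix_i$ with $F$ finite and $|t_i|\le1$. Blocks are {\it disjoint} if their index sets $F$ are disjoint. We write $B_m$ for the set of blocks with $F\subset[m,\infty)$, and put
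$$
\Phi_m(y)=\sup_{v\in B_m}\V y+v\V,\qquad \Phi(y)=\lim_m\Phi_m(y)\qquad(y\in X).
$$
We call $\Phi$ the {\it tail function} of the series.
\end{definition}

The sets $B_m$ are bounded, symmetric and decreasing, so $\Phi$ is well defined. A sequence equivalent to the unit vector basis of $c_0$ gives a $c_0$-series. Conversely, by the Bessaga--Pe\l czy\'nski theorem, a space with a $c_0$-series contains an isomorphic copy of $c_0$.

\begin{lem}\label{basic}
Let $\sum x_i$ be a $c_0$-series in $X$.
\begin{itemize}
\item[$a)$] $\Phi$ is convex, even and $1$-Lipschitz, $\Phi\ge\Phi(0)>0$, and $\Phi_m$ decreases to $\Phi$ uniformly on compact sets.
\item[$b)$] $\sum_{i\ge m}|f(x_i)|\le\V f\V\,\Phi_m(0)$ for every $f\in X^*$.
\item[$c)$] There are disjoint blocks $v_j\in B_j$ with $\V v_j\V\to\Phi(0)$. Every such sequence is weakly null and satisfies $\limsup_j\V y+v_j\V\le\Phi(y)$ for all $y\in X$.
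\end{itemize}
\end{lem}

\begin{proof}
Each $\Phi_m$ is convex, even and $1$-Lipschitz. These properties pass to the limit, and the convergence is uniform on compact sets by equicontinuity. An even convex function is smallest at $0$. If $\Phi(0)$ were $0$, the series would converge unconditionally. This proves $a)$. For $b)$, apply $f$ to blocks whose coefficients are the signs of $f(x_i)$.

For $c)$, choose $v_j\in B_j$ beyond the indices already used, with $\V v_j\V\ge\Phi(0)-1/j$. The upper estimates follow from $\V y+v_j\V\le\Phi_j(y)$. Disjointness gives $\sum_j|f(v_j)|\le\sum_i|f(x_i)|<\infty$ for each $f\in X^*$.
\end{proof}

A sequence $(v_j)$ as in $c)$ will be called {\it extremal}. The next lemma adapts the argument of James's distortion theorem \cite{J} so that it covers all translates of the norm at once.

\begin{lem}\label{stable}
Let $\sum x_i$ be a $c_0$-series in a separable Banach space $X$, with $\Phi(0)=1$. There is a weakly null sequence $(e_j)$ in $X$ with the following property.
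\begin{itemize}
\item[(S)] For every compact set $Q\subset X$ and every $\delta>0$ there is $m$ such that
$$
\Big|\,\Big\V y+\sum_{j\ge m}d_je_j\Big\V-\Phi(y)\Big|\le\delta
$$
whenever $y\in Q$, $d\in c_{00}$ and $\max_{j\ge m}|d_j|=1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(y_i)$ be dense in $X$. Since $\Phi_n\ge\Phi$ for every $n$, we can choose, one after another, pairwise disjoint blocks $v_{j,i}\in B_j$, $1\le i\le j$, such that
$$
\V y_i+v_{j,i}\V\ge\Phi(y_i)-1/j.
$$
Put $e_j=\sum_{i\le j}v_{j,i}$. These are disjoint blocks, so $(e_j)$ is weakly null.

Let $Q$ and $\delta$ be given. We may assume that $Q=-Q$. Take $r$ such that every point of $Q$ is within $\delta/4$ of one of $y_1,\dots,y_r$. Then take $m\ge r$ with $2/m\le\delta/4$ and $\Phi_m\le\Phi+\delta/4$ on $Q\cup\{y_1,\dots,y_r\}$.

Let $y\in Q$ and $v=\sum_{j\ge m}d_je_j$ with $\max_{j\ge m}|d_j|=1$. Since $v\in B_m$, we have $\V y+v\V\le\Phi(y)+\delta$. For the lower estimate we may replace $(y,v)$ by $(-y,-v)$, and so assume that $d_k=1$ for some $k\ge m$. Choose $i\le r$ with $\V y-y_i\V\le\delta/4$. The vector $v'=2v_{k,i}-v$ also belongs to $B_m$, and
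$$
\V y_i+v\V\ge2\V y_i+v_{k,i}\V-\V y_i+v'\V\ge2\Phi(y_i)-\frac2m-\Phi_m(y_i)\ge\Phi(y_i)-\frac\delta2.
$$
Hence $\V y+v\V\ge\Phi(y)-\delta$.
\end{proof}

If the estimate in (S) holds for some $m$, it holds for all larger $m$. Property (S) passes to subsequences, and to any sequence $(e_j')$ with $\sum_j\V e_j-e_j'\V<\infty$.

\section{Fixed point property in Banach spaces containing $c_0$}

The aim of this section is to show that the FPP forces every tail function to be constant near the origin. We first construct the fixed point free mapping.

The shift $x\mapsto(1,x_1,x_2,\dots)$ has no fixed point in the positive part of the unit ball of $c_0$. On a well chosen copy of $c_0$ in an arbitrary space, it stretches differences supported far out by a factor close to $1$. This is the idea behind the asymptotically nonexpansive mappings without fixed points of Dowling, Lennard and Turett \cite{DLT00}. To remove the stretching, we also contract all coordinates by an amount that depends on one scalar $t(x)$, which measures how far $x$ is from $(1,1,\dots)$. The variation of $t(x)$ creates a new error, and the next lemma shows that one extra direction in the space compensates for it.

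\begin{lem}\label{map}
Let $X$ be a Banach space, $z\in X$ with $\V z\V\le1$, and $(e_j)$ a sequence in $X$. Let $\varphi:[0,1]\to[0,1]$ be nondecreasing, with $\varphi(0)=0$ and $\varphi(t)>0$ for $t>0$, and let $(\epsilon_m)$ be a null sequence. Assume that for every $d\in c_{00}$ with $\V d\V_\infty=1$:
\begin{itemize}
\item[$a)$] $\V tz+\sum_jd_je_j\V\ge1+\varphi(|t|)$ for $|t|\le1$;
\item[$b)$] $\V\sum_jd_je_j\V\le1+\epsilon_m$ if $d_j=0$ for all $j<m$.
\end{itemize}
Then some nonempty closed bounded convex subset of $X$ has a contractive self-mapping without fixed points.
\end{lem}

\begin{proof}
We divide the proof into three steps.

\medskip

Step 1: The domain. Put $c_1=1/2$ and define recursively
$$
s_k=\frac{c_k^2}{4},\qquad a_k=2^{-k-1}s_k\,\varphi(s_k),\qquad c_{k+1}=\frac{a_k}{4}.
$$
These numbers are positive and $c_{k+1}\le c_k/2$. Therefore
\begin{equation}\label{const}
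\sum_jc_j\le1,\qquad\sum_{j>k}c_j\le\frac{a_k}2\le c_k,\qquad\sum_ka_k\le\sum_k\frac{a_k}{s_k}\le\frac12.
\end{equation}
Passing to a subsequence of $(e_j)$, we may assume that $\epsilon_{k+1}\le a_k/2$ for every $k$.

By $b)$, the series $\sum d_je_j$ converges for all $d\in c_0$, and both hypotheses extend to $d\in c_0$. Define
$$
\ell(d)=\sum_jc_jd_j,\qquad Rd=\sum_jd_je_j+\ell(d)z\qquad(d\in c_0).
$$
The operator $R:c_0\to X$ is bounded, and $|\ell(d)|\le\V d\V_\infty$. From $a)$, $b)$ and (\ref{const}) we get
\begin{align}
\V Rd\V&\ge\V d\V_\infty\Big(1+\varphi\Big(\frac{|\ell(d)|}{\V d\V_\infty}\Big)\Big)&&\text{if }d\ne0,\label{low}\\
\V Rd\V&\le(1+a_k)\V d\V_\infty&&\text{if }d_1=\dots=d_k=0.\label{up}
\end{align}
In particular $R$ is an isomorphic embedding. Let
$$
K=\{x\in c_0:\ 0\le x_j\le1\text{ for all }j\}.
$$
The set $C=R(K)$ is closed, bounded and convex.

\medskip

Step 2: The mapping. For $r,t\in[0,1]$ put
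$$
h_k(r,t)=\min\{r,\,(1-t/s_k)^+\},\qquad h(r,t)=\Big(1-\sum_ka_k\Big)r+\sum_ka_kh_k(r,t).
$$
Since $0\le r-h_k(r,t)\le1-(1-t/s_k)^+\le t/s_k$, it follows from (\ref{const}) that
\begin{equation}\label{h}
\max\{0,\,r-t/2\}\le h(r,t)\le r.
\end{equation}
For $x\in K$ let $t(x)=\sum_jc_j(1-x_j)\in[0,1]$, and define $Sx$ by
$$
(Sx)_1=1,\qquad(Sx)_{j+1}=\min\{1,\ h(x_j,t(x))+c_j\}\quad(j\ge1).
$$
By (\ref{h}), $0\le(Sx)_{j+1}\le x_j+c_j$, so $S$ maps $K$ into $K$.

Suppose that $Sx=x$. Then $x_1=1$. If $x_1=\dots=x_j=1$, then $t(x)\le\sum_{i>j}c_i\le c_j$. Hence $h(1,t(x))+c_j\ge1$ by (\ref{h}), and $x_{j+1}=1$. Thus all coordinates of $x$ equal $1$, which is impossible in $c_0$. So $T=RSR^{-1}:C\to C$ has no fixed point.

\medskip

Step 3: $T$ is contractive. Let $x\ne x'$ in $K$, and write
$$
D=\V x-x'\V_\infty,\qquad t=t(x),\qquad t'=t(x'),\qquad\Delta=|t-t'|=|\ell(x-x')|.
$$
Note that $\Delta\le D\le1$. There is nothing to prove if $Sx=Sx'$. Otherwise let $m\ge1$ be the first index with $(Sx)_{m+1}\ne(Sx')_{m+1}$. One of these two numbers is less than $1$, and by symmetry we may assume that $(Sx)_{m+1}<1$. Then $x_m-t/2+c_m<1$ by (\ref{h}). Since $c_m(1-x_m)\le t$,
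$$
c_m<(1-x_m)+\frac t2\le\frac{2t}{c_m},\qquad\text{that is,}\qquad t>2s_m.
$$

Fix $j$ and put $\eta_k=|h_k(x_j,t)-h_k(x_j',t')|$. By the definition of $h_k$, we have $\eta_k\le\max\{D,\Delta/s_k\}$. Let $J=\{k:s_k<\Delta/D\}$. Then:
\begin{itemize}
\item[$i)$] if $k\in J$, then $\eta_k\le\Delta/s_k\le D/s_k$;
\item[$ii)$] if $k\notin J$, then $\eta_k\le D$;
\item[$iii)$] if $m\notin J$, then $\eta_m=0$. Indeed, $\Delta\le s_mD\le s_m$, so both $t$ and $t'$ are at least $s_m$.
\end{itemize}
Whether or not $m$ belongs to $J$, it follows that
\begin{align*}
|h(x_j,t)-h(x_j',t')|&\le(1-a_m)D+D\sum_{k\in J}2^{-k-1}\varphi(s_k)\\
&\le(1-a_m)D+\frac D2\,\varphi(\Delta/D).
\end{align*}
The same bound therefore holds for $\V Sx-Sx'\V_\infty$. The first $m$ coordinates of $Sx-Sx'$ vanish, so (\ref{up}) and (\ref{low}) give
\begin{align*}
\V R(Sx-Sx')\V&\le(1-a_m^2)D+\frac{1+a_m}2\,D\,\varphi(\Delta/D)\\
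&<D\big(1+\varphi(\Delta/D)\big)\le\V R(x-x')\V.\qedhere
\end{align*}
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $X$ be a Banach space with the FPP. Then the tail function of every $c_0$-series in $X$ is constant on a neighbourhood of the origin. The same conclusion holds if the FPP is only assumed for contractive mappings.
\end{theorem}

\begin{proof}
Suppose that the tail function $\Phi$ of a $c_0$-series $\sum x_i$ is constant on no neighbourhood of $0$. After scaling the series we have $\Phi(0)=1$. We will verify the hypotheses of Lemma \ref{map}.

\medskip

Step 1: The direction $z$. The set $Z=\{y:\Phi(y)\le1\}$ is closed, convex and symmetric. It is not a neighbourhood of $0$, so it has empty interior. By Baire's theorem, the linear subspace $\bigcup_nnZ$ is different from $X$. Fix a unit vector $z$ outside it.

Replace $X$ by the closed linear span of $z$ and the $x_i$, and $Z$ by its intersection with this span. This does not change the values of $\Phi$, and $X$ is now separable. Choose a linear hyperplane $H$ of $X$, not necessarily closed, that contains $\bigcup_nnZ$ but not $z$. Then
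\begin{equation}\label{pos}
\Phi(tz+w)>1\qquad\text{for all }t\ne0\text{ and }w\in H.
\end{equation}

Let $(e_j)$ be given by Lemma \ref{stable}. The hyperplane $H$ is either dense or the kernel of a continuous functional. As $(e_j)$ is weakly null, $\operatorname{dist}(e_j,H)\to0$ in both cases. After passing to a subsequence and making a summable perturbation, we may assume that every $e_j$ lies in $H$ and that (S) still holds.

\medskip

Step 2: The sequence. We choose indices $j_1<j_2<\cdots$ and a nonincreasing sequence of numbers $0<\delta_n\le1/(4n)$. Once $j_1,\dots,j_{n-1}$ have been chosen, consider the compact set
$$
Q_n=\Big\{tz+\sum_{i<n}d_ie_{j_i}:\ |t|\le1,\ |d_i|\le2\Big\}.
$$
By (\ref{pos}) and compactness, we can take $\delta_n$ so small that
\begin{equation}\label{gain}
\Phi\ge1+2\delta_n\quad\text{at the points of $Q_n$ with }|t|\ge\frac1{2n}.
\end{equation}
Then take $j_n$ so large that the estimate in (S) holds for $Q_n$, $\delta_n$ and $m=j_n$. Put
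$$
u_n=(1+2\delta_n)e_{j_n},\qquad\varphi(0)=0,\qquad\varphi(t)=\tfrac12\,\delta_{\lceil1/t\rceil}\quad(0<t\le1).
$$
The function $\varphi$ is nondecreasing, bounded by $1$ and positive on $(0,1]$.

\medskip

Step 3: The estimates. Let $d\in c_{00}$ with $\V d\V_\infty=1$. Since $0\in Q_m$, property (S) gives
$$
\Big\V\sum_{n\ge m}d_nu_n\Big\V\le(1+2\delta_m)(1+\delta_m).
$$
This is hypothesis $b)$ of Lemma \ref{map} for the sequence $(u_n)$.

For hypothesis $a)$, let $|t|\le1$ and $w=tz+\sum_pd_pu_p$. Choose $i$ with $|d_i|=1$. Let $k=\lceil1/|t|\rceil$, with $k=\infty$ if $t=0$, and let $n=\min\{i,k\}$. Put
$$
y=tz+\sum_{p<n}d_pu_p,\qquad M=\max_{p\ge n}(1+2\delta_p)|d_p|.
$$
Then $1+2\delta_i\le M\le3/2$ and $y/M\in Q_n$. Applying (S) to $w/M$, we obtain
$$
\V w\V\ge M\big(\Phi(y/M)-\delta_n\big).
$$
If $n=k$, then $|t|/M\ge1/(2n)$, and (\ref{gain}) gives $\V w\V\ge1+\delta_k$. If $n=i<k$, then
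$$
\V w\V\ge(1+2\delta_i)(1-\delta_i)\ge1+\delta_i/2.
$$
In both cases $\V w\V\ge1+\varphi(|t|)$. Lemma \ref{map} now provides a contractive mapping without fixed points.
\end{proof}

The condition in Theorem \ref{main} is not sufficient for the FPP. In $c_0$ with the supremum norm, every tail function equals $\max\{\V y\V_\infty,\Phi(0)\}$, and yet the FPP fails.

The condition does exclude two classical hypotheses used to obtain the $w$-FPP (see \cite{GK}). A space is {\it uniformly convex in the direction} $z\ne0$ if for every $\epsilon>0$ there is $\delta>0$ such that $\V x+y\V\le2-\delta$ whenever $\V x\V,\V y\V\le1$ and $x-y=tz$ with $|t|\ge\epsilon$. It has the {\it Opial property} if $\liminf_j\V v_j\V<\liminf_j\V v_j+y\V$ for every weakly null sequence $(v_j)$ and every $y\ne0$.

\begin{cor}\label{uc}
Let $X$ contain an isomorphic copy of $c_0$. If $X$ is uniformly convex in at least one direction, or has the Opial property, then $X$ fails the FPP.
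\end{cor}

\begin{proof}
Assume that $X$ has the FPP. Let $(v_j)$ be an extremal sequence of a $c_0$-series, and let $z\ne0$. By Theorem \ref{main} and Lemma \ref{basic}.c), for small $s>0$,
$$
\limsup_j\V v_j\pm sz\V\le\Phi(0)=\lim_j\V v_j\V.
$$
Since $(v_j)$ is weakly null, the Opial property fails. Dividing the vectors $v_j\pm sz$ by the larger of their two norms shows that $X$ is not uniformly convex in the direction $z$.
\end{proof}

Let $\mathcal P(X)$ be the set of equivalent norms on $X$, with the topology of uniform convergence on bounded sets. It is a Baire space. The category argument in the next proof follows Fabian, Zaj\'{\i}\v{c}ek and Zizler \cite{FZZ}.

\begin{cor}\label{generic}
If $X$ contains an isomorphic copy of $c_0$, then the norms with the FPP form a meager subset of $\mathcal P(X)$.
\end{cor}

\begin{proof}
Fix $z\in X$ and $g\in X^*$ with $g(z)=1$. Let $U_n$ be the set of $q\in\mathcal P(X)$ such that
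$$
\inf_{\V v\V\le n}\big[q(v+z/n)^2+q(v-z/n)^2-2q(v)^2\big]>0.
$$
This set is open. It is dense because it contains $(q^2+\epsilon g^2)^{1/2}$ for every $q\in\mathcal P(X)$ and $\epsilon>0$. Let $q\in\bigcap_nU_n$, and let $\Phi$ be the tail function of a $c_0$-series in $(X,q)$. Testing the infimum on an extremal sequence gives $\Phi(z/n)>\Phi(0)$ for all large $n$. By Theorem \ref{main}, $(X,q)$ fails the FPP.
\end{proof}

\section{Fixed point property and direct sums: the effect of one more dimension}

A norm $|\cdot|$ on $\R^2$ is {\it absolute} if $|(a,b)|$ depends only on $|a|$ and $|b|$. It is then nondecreasing in each of them. Given Banach spaces $X$ and $Y$, it defines the direct sum $X\oplus Y$ with the norm $|(\V x\V,\V y\V)|$. For the $\ell_p$-norm we write $X\oplus_pY$.

Wi\'snicki \cite{Wi}, continuing his work with Prus \cite{PW}, proved that if $X$ has the $w$-FPP, $Y$ is finite-dimensional and $|\cdot|$ is strictly monotone, then $X\oplus Y$ has the $w$-FPP. For the FPP the opposite happens as soon as $c_0$ is present.

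\begin{theorem}\label{sum}
Let $X$ contain an isomorphic copy of $c_0$, and let $Y\ne\{0\}$ be any Banach space. Let $|\cdot|$ be an absolute norm on $\R^2$ such that
\begin{equation}\label{strict}
|(1,t)|>|(1,0)|\qquad\text{for every }t>0.
\end{equation}
Then $X\oplus Y$ fails the FPP, even for contractive mappings. In particular, this holds for $X\oplus_p\R$ when $1\le p<\infty$.
\end{theorem}

\begin{proof}
Let $\sum x_i$ be a $c_0$-series in $X$, and let $\lambda>0$ be the value at $0$ of its tail function. Then $\sum(x_i,0)$ is a $c_0$-series in $X\oplus Y$. By the monotonicity and continuity of $|\cdot|$, its tail function satisfies
$$
\Phi(0,y)=|(\lambda,\V y\V)|\qquad(y\in Y).
$$
By (\ref{strict}), this is greater than $\Phi(0,0)$ for every $y\ne0$. The result follows from Theorem \ref{main}.
\end{proof}

To obtain a counterexample to the permanence problem, we need one space with the FPP that contains $c_0$. It is supplied by the following recent result.

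\begin{theorem}\cite{Ba}\label{barroso}
There is an equivalent norm on $c_0$ with the FPP.
\end{theorem}

\begin{cor}\label{sumcor}
The FPP is not preserved by direct sums. There is a separable Banach space $X$ with the FPP such that $X\oplus_p\R$ and $X\oplus_pX$ fail the FPP for every $1\le p<\infty$.
\end{cor}

\begin{proof}
Apply Theorem \ref{sum} to $c_0$ with the norm of Theorem \ref{barroso}.
\end{proof}

Thus a space can fail the FPP although it has a hyperplane, complemented by a norm-one projection, with the FPP.

Theorem \ref{sum} also applies to the vector-valued versions of the variable Lebesgue spaces of \cite{DJ,DJL}. Let $p:\Omega\to[1,\infty)$ be a bounded exponent, and let $A,B\subset\Omega$ be disjoint sets of finite positive measure. The functions $x\chi_A+y\chi_B$ in $L^{p(\cdot)}(\Omega;X)$ form a direct sum $X\oplus X$ for the absolute norm $|(a,b)|=\V a\chi_A+b\chi_B\V_{p(\cdot)}$. If $\alpha=|(1,0)|$, the modular of $\chi_A/\alpha$ equals $1$. Hence the modular of $(\chi_A+t\chi_B)/\alpha$ exceeds $1$ for $t>0$, which gives (\ref{strict}). So $L^{p(\cdot)}(\Omega;X)$ fails the FPP whenever $X$ contains $c_0$, even if both $X$ and $L^{p(\cdot)}(\Omega)$ have it.

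\section{The failure of the fixed point property under every renorming}

Theorem \ref{main} concerns a given norm, but its conclusion involves every direction of the space. In nonseparable spaces this has consequences that no renorming can avoid. They all come from the following lemma.

\begin{lem}\label{null}
Let $X$ have the FPP, and let $(v_j)$ be an extremal sequence of a $c_0$-series in $X$. If $f_j\in X^*$, $\V f_j\V=1$ and $f_j(v_j)=\V v_j\V$, then $(f_j)$ is weak$^*$ null.
\end{lem}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{basic}.c), for all $y$ in a ball centred at $0$,
$$
\limsup_jf_j(y)\le\limsup_j\big(\V y+v_j\V-\V v_j\V\big)\le\Phi(y)-\Phi(0)=0.
$$
Apply this to $y$ and $-y$, and use homogeneity.
\end{proof}

\begin{theorem}\label{compl}
Assume that $X$ admits an equivalent norm with the FPP. Then every subspace of $X$ isomorphic to $c_0$ contains a subspace that is isomorphic to $c_0$ and complemented in $X$.
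\end{theorem}

\begin{proof}
Give $X$ a norm with the FPP, and let $(x_i)$ be equivalent to the unit vector basis of $c_0$. Take $(v_j)$ and $(f_j)$ as in Lemma \ref{null} for the series $\sum x_i$, and put $\lambda=\Phi(0)$. Choose $m$ such that $\Phi_m(0)\le5\lambda/4$ and $\V v_j\V\ge3\lambda/4$ for $j>m$. By Lemma \ref{basic}.b) and disjointness,
$$
\sum_{j>m,\ j\ne i}|f_i(v_j)|\le\Phi_m(0)-\V v_i\V\le\lambda/2\qquad(i>m).
$$
Define $U:c_0\to X$ by $Ud=\sum_jd_jv_{m+j}$. By Lemma \ref{null}, the formula $Vx=(f_{m+i}(x))_i$ defines an operator $V:X\to c_0$. The operator $VU$ is the sum of a diagonal operator with entries at least $3\lambda/4$ and an operator of norm at most $\lambda/2$, so it is invertible. Hence $U$ is an isomorphic embedding into the closed span of $(x_i)$, and $U(VU)^{-1}V$ is a projection onto its range.
\end{proof}

A Grothendieck space has no complemented copy of $c_0$. Therefore {\it no Grothendieck space containing $c_0$ can be renormed to have the FPP}. This recovers the known case of $\ell_\infty$ \cite{handbook}. It covers every infinite-dimensional Grothendieck $C(K)$-space, including Haydon's example, which does not contain $\ell_\infty$ \cite{Ha}.

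\medskip

Lemma \ref{null} also applies to much smaller spaces, of the kind introduced by Johnson and Lindenstrauss \cite{JL}. A family $\mathcal A$ of infinite subsets of $\N$ is {\it almost disjoint} if any two of its members have finite intersection. Such families exist with the cardinality $\mathfrak c$ of the continuum. Given one, consider the vectors
$$
x=x_0+\sum_{A\in\mathcal A}\alpha_A\chi_A\in\ell_\infty,
$$
where $x_0\in c_0$ and finitely many $\alpha_A$ are nonzero. Note that $\alpha_A=\lim_{n\in A}x(n)$. Let $X_0(\mathcal A)$ be the completion of this linear space for the norm $\V x\V_\infty$, and let $X_2(\mathcal A)$ be its completion for the norm
$$
\max\Big\{\V x\V_\infty,\ \Big(\sum_{A\in\mathcal A}\alpha_A^2\Big)^{1/2}\Big\}.
$$
Both are spaces of bounded sequences that contain $c_0$ as a closed subspace. The quotients by $c_0$ are $c_0(\mathcal A)$ and $\ell_2(\mathcal A)$ respectively, and the classes of the $\chi_A$ are their unit vectors. Consequently, in either space,
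\begin{itemize}
\item[$(*)$] a continuous functional that vanishes on $c_0$ vanishes on $\chi_A$ for all but countably many $A\in\mathcal A$.
\end{itemize}
Property $(*)$ is the usual tool for showing that $c_0$ is not complemented in these spaces. We combine it with a diagonalization over all equivalent norms on $c_0$.

\begin{theorem}\label{twisted}
There is an almost disjoint family $\mathcal A$ such that no equivalent norm on $X_2(\mathcal A)$ or on $X_0(\mathcal A)$ has the FPP. Neither space contains $\ell_1$, or $c_0(\Gamma)$ for an uncountable set $\Gamma$.
\end{theorem}

\begin{proof}
Step 1: The family. Since $c_0$ is separable, it has at most $\mathfrak c$ equivalent norms. We can therefore fix an almost disjoint family $\{I_\nu\}$ indexed, without repetitions, by the equivalent norms $\nu$ on $c_0$. Fix also an uncountable almost disjoint family $\mathcal S$.

Let $\nu$ be given. The unit vectors of $c_0$ with indices in $I_\nu$, taken in increasing order, form a $c_0$-series in $(c_0,\nu)$. Choose an extremal sequence $(v_j^\nu)$ of nonzero blocks, and let $F_j^\nu\subset I_\nu$ be the support of $v_j^\nu$. Choose $f_j^\nu\in\ell_1$, of norm one in the dual of $(c_0,\nu)$, with $f_j^\nu(v_j^\nu)=\nu(v_j^\nu)$. Since $\V v_j^\nu\V_\infty\le1$,
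\begin{equation}\label{mass}
\sum_{n\in F_j^\nu}|f_j^\nu(n)|\ge\nu(v_j^\nu).
\end{equation}
Let $P_j^\nu=\{n\in F_j^\nu:f_j^\nu(n)>0\}$. Changing the signs of both $v_j^\nu$ and $f_j^\nu$ if necessary, we may assume that
\begin{equation}\label{half}
\sum_{n\in P_j^\nu}f_j^\nu(n)\ge\frac12\,\nu(v_j^\nu).
\end{equation}
For $S\in\mathcal S$ put $A_{\nu,S}=\bigcup_{j\in S}P_j^\nu$, and let $\mathcal A$ consist of all the sets $A_{\nu,S}$. For fixed $\nu$, the sets $P_j^\nu$ are nonempty, finite and disjoint subsets of $I_\nu$. Hence the sets $A_{\nu,S}$ are infinite, and any two with different indices have finite intersection.

\medskip

Step 2: The failure of the FPP. Let $X$ be $X_2(\mathcal A)$ or $X_0(\mathcal A)$, and suppose that it has the FPP for some equivalent norm. Let $\nu$ be the restriction of this norm to $c_0$. We drop the index $\nu$ from the objects of Step 1, and write $\lambda=\Phi(0)>0$ for the corresponding series.

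Extend $f_j$ to a functional $g_j\in X^*$ of norm one. By Lemma \ref{null}, $(g_j)$ is weak$^*$ null. In particular $f_j(n)\to0$ for every $n$. Write $I=\{n_1<n_2<\cdots\}$ and fix $m$. For $j\ge m$, Lemma \ref{basic}.b) and (\ref{mass}) give
$$
\sum_{n\in I\setminus F_j}|f_j(n)|\le\sum_{i<m}|f_j(n_i)|+\Phi_m(0)-\nu(v_j).
$$
Letting first $j$ and then $m$ tend to infinity, we obtain
\begin{equation}\label{out}
\lim_j\sum_{n\in I\setminus F_j}|f_j(n)|=0.
\end{equation}

The functional $x\mapsto g_j(x)-\sum_nf_j(n)x(n)$ is continuous on $X$ and vanishes on $c_0$. Since $\mathcal S$ is uncountable, $(*)$ provides $S\in\mathcal S$ such that the set $A=A_{\nu,S}$ satisfies
$$
g_j(\chi_A)=\sum_{n\in A}f_j(n)\qquad\text{for every }j.
$$
For $j\in S$ we have $A\cap F_j=P_j$. Since $A\subset I$, it follows from (\ref{half}) and (\ref{out}) that
$$
\liminf_{j\in S}g_j(\chi_A)\ge\lambda/2>0.
$$
This contradicts the fact that $(g_j)$ is weak$^*$ null.

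\medskip

Step 3: The subspaces. The coordinate functionals form a countable family that separates the points of $X$. No such family exists on $c_0(\Gamma)$ when $\Gamma$ is uncountable, so $X$ does not contain this space. Every separable subspace of $X$ lies in the closed span $Y$ of $c_0$ and a countably infinite set of vectors $\chi_A$. The quotient $Y/c_0$ is $\ell_2$ or $c_0$, so $Y^*$ is separable. Hence $X$ does not contain $\ell_1$.
\end{proof}

\begin{cor}\label{threespace}
\
\begin{itemize}
\item[$a)$] Admitting an equivalent norm with the FPP is not a three-space property.
\item[$b)$] There is a Banach space that cannot be renormed to have the FPP, although each of its separable subspaces can, and which contains neither $\ell_1$ nor $c_0(\Gamma)$ for uncountable $\Gamma$.
\end{itemize}
\end{cor}

\begin{proof}
For $a)$, take $X_2(\mathcal A)$. Its subspace $c_0$ can be renormed to have the FPP by Theorem \ref{barroso}, and the quotient is a Hilbert space. For $b)$, take $X_0(\mathcal A)$. By Sobczyk's theorem \cite[Section 2.5]{AK}, the spaces $Y$ of Step 3 above are isomorphic to $c_0\oplus c_0$, and hence to $c_0$. Theorem \ref{barroso} applies to them and to their subspaces.
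\end{proof}

Several questions remain. Condition (\ref{strict}) fails for the maximum norm, and we do not know whether $X\oplus_\infty Y$ has the FPP whenever $X$ and $Y$ do. Our domains are not weakly compact, so the permanence problem for the $w$-FPP with two infinite-dimensional summands is not settled here.

It is also natural to ask whether $c_0$ is the only source of the behaviour in Section 4. If $X$ has the FPP and contains no copy of $c_0$, must $X\oplus_p\R$ have the FPP for $1\le p<\infty$? By \cite{OAI}, the answer is positive when $X$ is reflexive.

\end{document}
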